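\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\USp}{\operatorname{USp}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Traces of high powers via a square-free duality]
{Traces of high powers of the Frobenius class via a square-free duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick determined the mean value of $\tr\Theta^n$, where $\Theta$ is the
Frobenius class of a random hyperelliptic curve of genus $g$ over a fixed
finite field, for $n$ nearly as large as $4g$. We give a short proof of his
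theorem. It rests on the fact that the sum of a quadratic character over
square-free polynomials is dual to another sum over square-free polynomials.
The only square in the dual sum is the polynomial $1$, and this one term gives
the main contribution of the primes for all $n$ at once, including the
exceptional value $n=2g$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime power and $g\geq 1$. The hyperelliptic ensemble
$\HH_{2g+1}$ consists of the monic square-free polynomials $Q\in\fq[x]$ of
degree $2g+1$, and $\ave{\,\cdot\,}$ denotes the uniform average over it. Each
$Q$ defines a smooth projective curve of genus $g$ with affine equation
$y^2=Q(x)$. If $N_n(Q)$ is its number of points over $\mathbb F_{q^n}$, then by
Weil's theorem \cite{Weil}
\begin{equation}\label{zeta}
\exp\sum_{n\geq 1}N_n(Q)\frac{u^n}{n}
=\frac{\det(I-u\sqrt q\,\Theta_Q)}{(1-u)(1-qu)}
\end{equation}
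for a conjugacy class $\Theta_Q$ in $\USp(2g)$, the Frobenius class of the
curve.

For fixed $g$ and $q\to\infty$, the distribution of $\Theta_Q$ tends to Haar
measure, by Katz and Sarnak \cite{KS}. Put $\eta_n=1$ for even $n$ and
$\eta_n=0$ for odd $n$. The Haar average of $\tr U^n$ is $-\eta_n$ for
$0<n\leq 2g$, and zero for $n>2g$. Rudnick \cite[Theorem 1]{Rudnick} found what
happens when $q$ is fixed and $g$ grows. In the statement, and throughout, $P$
is a prime (that is, monic irreducible) polynomial and $|P|=q^{\deg P}$.

\begin{thm}[Rudnick]\label{main}
For every $n\geq 1$,
\begin{equation*}
\begin{split}
\ave{\tr\Theta_Q^n}={}&
\left\{\begin{matrix}
-\eta_n,& n<2g\\[2pt] -1-\frac1{q-1},& n=2g\\[2pt] 0,& n>2g
\end{matrix}\right\}
+\frac{\eta_n}{q^{n/2}}\sum_{\deg P\mid\frac n2}\frac{\deg P}{|P|+1}\\
&+O\left(nq^{n/2-2g}+gq^{-g}\right).
\end{split}
\end{equation*}
\end{thm}

The purpose of this note is to give a simpler proof. All our implied constants
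are absolute, and the proof gives $q^{-g}$ in place of $gq^{-g}$.

\subsection{Earlier proofs}
The main task is to average the quadratic symbol $\leg QP$ over $Q$ and over
the primes $P$ of degree $n$. Rudnick removes the square-free condition by a
M\"obius sieve, which leaves double character sums over all monic polynomials.
He estimates these by the Riemann Hypothesis, and derives dualities for them,
for each parity of $n$, from the functional equation. He then improves the
estimate by summing over the squares on the dual side, and treats the ranges
$n\leq g$, $g<n<2g$, $n=2g$ and $n>2g$ separately. The same scheme is used in
\cite{Chinis,ERR}. Bui and Florea \cite{BF} also remove the square-free
condition first. They dualize with Gauss sums and Poisson summation, and obtain
further lower order terms.

Bucur, Costa, David, Guerreiro and Lowry-Duda \cite{BCDGL} have an argument
without duality, for the family of all hyperelliptic curves, but it covers only
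$n<(2-\varepsilon)g$. Lal\'in, Lee, Oliver and Pozdnyakov \cite{LLOP} recover
the term at $n=2g$ from homological stability and go beyond $n=4g$, provided
that $q$ is sufficiently large.

\subsection{The method}
We use the same classical facts as \cite{Rudnick}: quadratic reciprocity, the
functional equation and the Riemann Hypothesis for curves. We also keep its
division into primes, squares and higher powers. The difference is that
\emph{we never remove the square-free condition}.

Apart from one Euler factor, restricting to square-free polynomials multiplies
the L-function of $\leg{\cdot}{P}$ by $1-qu^2$, and this polynomial has a
functional equation of its own under $u\mapsto 1/(qu)$. So the square-free
character sums are self-dual (Proposition~\ref{duality}). As $1$ is the only
square-free square, the main term depends only on whether the dual sum is
empty. There are then no M\"obius sums to evaluate and no dual squares to sum,
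and a single computation (\S\ref{sec:primes}) replaces the four ranges of $n$.
Odd $n$ are disposed of beforehand by a quadratic twist.

We are not aware of an earlier use of this self-duality. The two lemmas of
\S\ref{sec:ensemble} are known, and we include their short proofs.

\section{Quadratic L-functions}

We recall the standard facts that we need; see \cite{Rosen}. All sums over
polynomials are over monic ones, and $\one_A$ is $1$ or $0$ according as the
condition $A$ holds or fails.

\subsection{}
Let $\Lambda(f)=\deg P$ if $f=P^k$ with $k\geq1$, and $\Lambda(f)=0$ otherwise.
Unique factorization gives
\begin{equation}\label{euler}
\prod_P(1-u^{\deg P})=1-qu,\qquad
\sum_{\deg f=n}\Lambda(f)=\sum_{\deg P\mid n}\deg P=q^n .
\end{equation}
In particular
\begin{equation}\label{proper}
\sum_{\substack{\deg f=n\\ f\text{ not prime}}}\Lambda(f)
\leq\sum_{1\leq m\leq n/2}q^m\leq 2q^{n/2}.
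\end{equation}

\subsection{}
For monic square-free $D$, let $\chi_D(f)=\leg Df$ be the Jacobi symbol, so that
$\chi_1=1$. The law of quadratic reciprocity,
$\leg AB=(-1)^{\frac{q-1}2\deg A\deg B}\leg BA$ for monic $A$ and $B$, shows
that
\begin{equation}\label{reciprocity}
\chi_D(P)=\chi_P(D)\qquad\text{if $\deg P$ is even.}
\end{equation}

Suppose that $D\neq1$. Put $\lambda=1$ if $\deg D$ is even and $\lambda=0$
otherwise, and put $2\delta=\deg D-1-\lambda$. Then
\begin{equation}\label{L}
\prod_P\left(1-\chi_D(P)u^{\deg P}\right)^{-1}=(1-u)^\lambda\LL^*(u,\chi_D),
\end{equation}
where $\LL^*(u,\chi_D)$ is the numerator of the zeta function of the curve
$y^2=D(x)$. It is a polynomial of degree $2\delta$ satisfying
\begin{equation}\label{FE}
\LL^*(u,\chi_D)=(qu^2)^\delta\,\LL^*\Big(\frac1{qu},\chi_D\Big).
\end{equation}
By the Riemann Hypothesis \cite{Weil}, it equals $\det(I-u\sqrt q\,\Theta_D)$
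with $\Theta_D$ unitary of size $2\delta$.

\subsection{}
Comparing coefficients in the logarithm of \eqref{L} gives the explicit formula
\begin{equation}\label{explicit}
\sum_{\deg f=n}\Lambda(f)\chi_D(f)=-\lambda-q^{n/2}\tr\Theta_D^n .
\end{equation}
So the sum on the left is at most $q^{n/2}\deg D$ in absolute value when
$D\neq1$, while for $D=1$ it equals $q^n$. Discarding the non-primes by
\eqref{proper}, we get, for every monic square-free $D$,
\begin{equation}\label{weil}
n\sum_{\deg P=n}\chi_D(P)=q^n\one_{D=1}+O\left((1+\deg D)\,q^{n/2}\right).
\end{equation}

\section{The hyperelliptic ensemble}\label{sec:ensemble}

For $d\in\Z$ let $\HH_d$ be the set of monic square-free polynomials of degree
$d$, which is empty if $d<0$. By \eqref{euler},
\[
\sum_d\#\HH_d\,u^d=\prod_P(1+u^{\deg P})=\frac{1-qu^2}{1-qu}.
\]
Thus $\#\HH_0=1$, $\#\HH_1=q$, and $\#\HH_d=(q-1)q^{d-1}$ for $d\geq2$.

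\subsection{Odd powers of the Frobenius class}
The following is the usual quadratic twist argument. For the family of all
hyperelliptic curves, compare \cite{BG,Chinis}.

\begin{lem}\label{odd}
If $n$ is odd then $\ave{\tr\Theta_Q^n}=0$.
\end{lem}

\begin{proof}
Let $\psi$ be the quadratic character of $\mathbb F_{q^n}$. The curve
$y^2=Q(x)$ has one point at infinity, so by \eqref{zeta},
\[
-q^{n/2}\tr\Theta_Q^n=N_n(Q)-q^n-1=\sum_{x\in\mathbb F_{q^n}}\psi(Q(x)).
\]
Let $c\in\fq$ be a non-square. As $n$ is odd, $\psi(c)=-1$. Hence the
permutation $Q(x)\mapsto c^{-2g-1}Q(cx)$ of $\HH_{2g+1}$ changes the sign of the
last sum.
\end{proof}

\subsection{The proportion of $Q$ prime to $P$}
The next statement is \cite[Lemma 5]{Rudnick}. We prove it by the recursion used
in \cite[\S3.2]{BF}.

\begin{lem}\label{coprime}
For every prime $P$ we have
$\ave{\one_{P\nmid Q}}=\dfrac{|P|}{|P|+1}+O(q^{-2g})$.
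\end{lem}

\begin{proof}
Let $m=\deg P$ and $M_d=\#\{Q\in\HH_d:P\nmid Q\}$. The elements of $\HH_d$
divisible by $P$ are the products $PQ'$ with $Q'\in\HH_{d-m}$ and $P\nmid Q'$.
So $\#\HH_d=M_d+M_{d-m}$, and therefore
\[
M_{2g+1}=\sum_{i\geq0}(-1)^i\,\#\HH_{2g+1-im}.
\]
Since $\sum_{d\in\Z}\left|\#\HH_d-(q-1)q^{d-1}\right|=1+2/q$, replacing each
$\#\HH_d$ by $(q-1)q^{d-1}$ changes this sum by $O(1)$. The resulting geometric
series equals $\#\HH_{2g+1}/(1+|P|^{-1})$.
\end{proof}

\section{Square-free character sums}

For a prime $P$ and $d\in\Z$, set
\[
S_P(d):=\sum_{\substack{Q\text{ square-free}\\ \deg Q\leq d}}\chi_Q(P).
\]
The sum is empty if $d<0$, and contains the term $Q=1$ if $d\geq0$. In either
case it has fewer than $2q^d$ terms. By definition,
\begin{equation}\label{difference}
\ave{\chi_Q(P)}=\frac{S_P(2g+1)-S_P(2g)}{(q-1)q^{2g}} .
\end{equation}

\subsection{Duality}

\begin{prop}\label{duality}
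Let $P$ be a prime of even degree $m$. Let $d\geq0$, and let $r$ be the
remainder of $d$ on division by $2m$. Then
\[
S_P(d)=-q^{r-m/2}\,S_P(m-r).
\]
In particular, $|S_P(d)|\leq 2|P|^{1/2}$.
\end{prop}

\begin{proof}
With $R$ running over the primes, reciprocity \eqref{reciprocity} gives
\[
(1-u)\sum_{d\geq 0} S_P(d)u^d=\prod_{R}\left(1+\chi_P(R)u^{\deg R}\right)
=\prod_{R\neq P}\frac{1-u^{2\deg R}}{1-\chi_P(R)u^{\deg R}} .
\]
By \eqref{euler} and \eqref{L}, in which $\lambda=1$, this says that
\begin{equation}\label{generating}
\sum_{d\geq 0} S_P(d)u^d=\frac{F(u)}{1-u^{2m}},\qquad
F(u):=(1-qu^2)\,\LL^*(u,\chi_P).
\end{equation}
The polynomial $F$ has degree $m$. Write $F(u)=\sum_{j\in\Z}c_ju^j$, with
$c_j=0$ unless $0\leq j\leq m$. Then \eqref{generating} shows that $S_P(d)=c_r$,
and that $S_P(j)=c_j$ for every integer $j\leq m$.

Now $1-qu^2=-qu^2\left(1-q(qu)^{-2}\right)$. Multiplying this by \eqref{FE}, in
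which $2\delta=m-2$, we find
\[
F(u)=-(qu^2)^{m/2}F\Big(\frac1{qu}\Big).
\]
The coefficient of $u^r$ gives $c_r=-q^{r-m/2}c_{m-r}$, which is the stated
identity. The bound follows from $|S_P(m-r)|\leq2q^{m-r}$.
\end{proof}

The generating function \eqref{generating} is standard: it is equivalent to the
prime case of the sieve identity \cite[Lemma 2.2]{Florea}. A bound of size
$|P|^{1/2}$ is also in \cite[\S3.2]{BF}, and the periodicity in $d$ is akin to
Bergstr\"om's recursions in the genus \cite{Bergstrom}.

\subsection{Summing over the primes}
Summing \eqref{weil} over the square-free $D$ of degree at most $j$ gives
\begin{equation}\label{dual sum}
n\sum_{\deg P=n}S_P(j)=q^n\one_{j\geq0}+O\left(nq^{j+n/2}\right)
\qquad\text{for all integers } j\leq n .
\end{equation}

\section{Proof of Theorem~\ref{main}}

For odd $n$ all the main terms in the theorem vanish, and Lemma~\ref{odd}
applies. Let $n$ be even. By \eqref{explicit},
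\[
\tr\Theta_Q^n=-\frac1{q^{n/2}}\sum_{k\deg P=n}\deg P\cdot\chi_Q(P)^k
=\Box_n+\mathcal P_n+\mathbb H_n ,
\]
where the three parts collect the pairs $(P,k)$ with $k$ even, with $k=1$, and
with $k\geq3$ odd, respectively.

\subsection{The squares}
The exponent $k$ is even exactly when $\deg P\mid\frac n2$, and then
$\chi_Q(P)^k=\one_{P\nmid Q}$. By Lemma~\ref{coprime} and \eqref{euler},
\[
\ave{\Box_n}=-1+\frac1{q^{n/2}}\sum_{\deg P\mid\frac n2}\frac{\deg P}{|P|+1}
+O(q^{-2g}).
\]

\subsection{The primes}\label{sec:primes}
Let $s$ be the remainder of $2g$ on division by $2n$. It is even, so the
remainder of $2g+1$ is $s+1$. We apply Proposition~\ref{duality} to both terms
of \eqref{difference}, and then use \eqref{dual sum}:
\begin{align*}
\ave{\mathcal P_n}
&=\frac{q^{s-n-2g}}{q-1}\cdot n\sum_{\deg P=n}
\big(qS_P(n-s-1)-S_P(n-s)\big)\\
&=\kappa\,q^{s-2g}+O\left(nq^{n/2-2g}\right),
\end{align*}
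where
\[
\kappa:=\frac{q\one_{n>s}-\one_{n\geq s}}{q-1}=
\begin{cases}0,&n<s,\\ -\frac1{q-1},&n=s,\\ 1,&n>s.\end{cases}
\]

\subsection{The higher prime powers}
If $k\geq3$ is odd, then $\chi_Q(P)^k=\chi_Q(P)$, and $\deg P=n/k$ is even and
at most $n/3$. By \eqref{difference} and the bound in
Proposition~\ref{duality}, $\ave{\chi_Q(P)}\ll q^{n/6-2g}$. Hence by
\eqref{proper},
\[
\ave{\mathbb H_n}\ll q^{n/6-2g}.
\]

\subsection{Conclusion}
Adding the three parts, we obtain for all even $n\geq 2$
\begin{equation}\label{uniform}
\ave{\tr\Theta_Q^n}=-1+\kappa\,q^{s-2g}
+\frac1{q^{n/2}}\sum_{\deg P\mid\frac n2}\frac{\deg P}{|P|+1}
+O\left(nq^{n/2-2g}\right).
\end{equation}
If $n>g$ then $s=2g$, and $-1+\kappa$ is the expression in braces in
Theorem~\ref{main}. If $n\leq g$ then that expression is $-1$, and
$|\kappa|q^{s-2g}\leq q^{-g}$ because $\kappa=0$ unless $s\leq n$. This proves
the theorem. \qed

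\medskip

For $n\leq g$, the term $\kappa q^{s-2g}$ in \eqref{uniform} accounts for the
lower order terms that Bui and Florea found in the one-level density
\cite[Theorem 2.1]{BF}.

\end{document}
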